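# A Rigorous Topological Invariant for Quasiperiodic Cluster-Ising Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Lin and Yu found numerically that the strongly modulated critical lines of the quasiperiodic cluster-Ising chain are topologically nontrivial. We prove that the leading symmetry flux is odd under time reversal on all of these lines, for the golden mean and for almost every other wave vector. The main tool is an inequality valid for arbitrary couplings: up to logarithms, the neutral string is smaller than the charged one by the square of the finite-size gap. Their typical scaling dimensions therefore differ by at least the dynamical exponent $z$. The same separation holds for every neutral local dressing of the flux. The typical boundary dimensions of the trivial and topological transitions are exactly $z/2$ and $2z$.

*Introduction.*—Two critical chains can share all local bulk exponents and still be topologically distinct. For Ising criticality with $\mathbb Z_2\times\mathbb Z_2^T$ symmetry, the invariant is the time-reversal charge of the leading symmetry flux, the string operator whose correlations decay most slowly [1]. In translation-invariant chains it follows from Toeplitz asymptotics [2]. In random chains it has been studied by strong-disorder renormalization [3].

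Neither method applies under strong quasiperiodic (QP) modulation, which produces a critical point with $z\approx1.9$ [4]. Yang, Lin and Yu [5] studied the QP cluster-Ising chain numerically, at selected points and for two wave vectors. They found that one charged string decays more slowly than one neutral string. They also found changed boundary exponents and a doubled entanglement spectrum.

In this Letter we prove the ordering of the strings and give a quantitative separation. We also extend it to all local $\mathbb Z_2$-even dressings, as the definition of the invariant requires. No scaling hypothesis is used. The proofs are in the Supplemental Material (SM).

*Model.*—Consider the open chain

$$H_{\rm CI}=-\tfrac12\sum_{k=1}^{N-1}J_k\sigma^x_k\sigma^x_{k+1}-\tfrac12\sum_{k=1}^{N-2}g_k\sigma^x_k\sigma^z_{k+1}\sigma^x_{k+2},\qquad 0<|J_k|,|g_k|\le1 .$$

Its symmetries are $\prod_k\sigma_k^z$ and complex conjugation $T$. The operators

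$$X_k=(-1)^k\sigma^z_1\cdots\sigma^z_{k-1}\sigma^y_k\sigma^x_{k+1},\qquad Z_k=\sigma^x_k\sigma^x_{k+1},\qquad Y_k=iX_kZ_k=\pm\sigma_1^z\cdots\sigma^z_k$$

are Pauli matrices on $n=N-1$ dual sites, and they commute with $\sigma^x_N$. In these variables

$$H=-\tfrac12\sum_kJ_kZ_k-\tfrac12\sum_kg_kX_kX_{k+1}.\tag{1}$$

The flux $X_k$ is $T$-odd and the flux $Y_k$ is $T$-even. For $r=j-i$, the two string correlators of Ref. [5] and their ratio are

$$O_{\rm SPT}=|\langle X_iX_j\rangle|,\qquad O_{\rm PM}=|\langle Y_iY_j\rangle|,\qquad R=O_{\rm PM}/O_{\rm SPT}.$$

The trivial partner $H_{\rm Is}$ has $\sigma^z_{k+1}$ in place of each cluster term. It also maps to Eq. (1), with the two strings exchanged. The *gap* $\epsilon(D)$ of a block $D$ of consecutive dual sites is the lowest single-particle energy of Eq. (1) restricted to $D$.

*String inequality.*—Our first result assumes neither criticality nor any spatial structure.

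**Theorem 1.** One always has $O_{\rm PM}\le O_{\rm SPT}$. Let $0<\varepsilon\le1/2$ and let $m\ge20\ln(1/\varepsilon)$ be an integer. Cut the sites strictly between $i$ and $j$ into a left and a right part. Suppose that each part either has at least $m/\varepsilon$ sites, or contains $m$ disjoint blocks of gap at most $\varepsilon$. Then, with an absolute constant $C$,

$$|J_iJ_j|\,O_{\rm PM}\le Cm^6\varepsilon^2\,(O_{\rm SPT}+e^{-m/10}),\tag{2}$$

$$\max(|J_i|,|J_j|)\,O_{\rm PM}\le Cm^3\varepsilon\,(O_{\rm SPT}+e^{-m/10}).\tag{3}$$

The starting point is the classical fact that $Y_k$ is proportional to the time derivative of $X_k$ [6]. Thus $O_{\rm PM}$ measures the curvature of the imaginary-time correlator of $X_i$ and $X_j$ at zero time. That correlator is largest at zero time, and we show that it is smooth on the time scale $1/\varepsilon$. Together these facts bound the curvature *relative to the correlator itself*, so the unknown bulk exponent is never needed.

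*Quasiperiodic critical lines.*—Let $J_k=J(\theta_1+k\alpha)$ and $g_k=g(\theta_1+\theta_2+k\alpha)$. Here $J$ and $g$ are nonzero real-analytic functions of period one, and they may have zeros. We assume criticality,

$$\int_0^1\ln|J|=\int_0^1\ln|g| .$$

This covers every phase boundary of Ref. [5]. An overbar is the average over $\theta_1$, with $\theta_2$ either fixed or also averaged.

We require the discrepancy $D_L$ of $(k\alpha\bmod 1)_{k\le L}$ to satisfy $LD_L=O(\ln^AL)$ for some $A\ge1$. This holds for all quadratic irrationals and for almost every $\alpha$ [7].

Define the typical gap by

$$a(L)=-\overline{\ln\epsilon([1,L])},$$

and set $z=\lim a(L)/\ln L$ when this limit exists and is finite. Pure power laws are not expected for generic frequencies [8], so we state results in terms of $a$. We always have $a(2L)\ge\ln L$.

Call a sequence of lengths *regular* if $a(r/\ln^{A+3}r)/a(4r)\to1$ along it. If $z$ exists, every sequence is regular. In all cases there is a regular sequence of logarithmic density one (SM Sec. IV).

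**Theorem 2.** The following hold uniformly in $N$ and in the position of the string.

(i) Along regular lengths, $\overline{\ln O_{\rm PM}}\le\overline{\ln O_{\rm SPT}}-(2-o(1))\,a(r)$.

(ii) For all large $r$, $\overline{|J_iJ_j|O_{\rm PM}}\le r^{-2}(\ln r)^C\,\overline{O_{\rm SPT}}$. For $r$ in a set of density one, $\overline{O_{\rm PM}}\le r^{-1}(\ln r)^C\,\overline{O_{\rm SPT}}$.

Write correlators as $r^{-2\Delta}$. Whenever the exponents exist, (i) gives the typical relation

$$\Delta_{\rm PM}\ge\Delta_{\rm SPT}+z .\tag{4}$$

The clean chain, with dimensions $9/8$ and $1/8$ [2], attains equality. So does a string spanning the whole QP chain (SM Sec. III).

Two strings do not determine the invariant, because some other neutral flux could decay more slowly than both. The next theorem excludes this. Let

$$\mu=u\,\sigma^z_1\cdots\sigma_i^z,\qquad\mu'=u'\sigma^z_1\cdots\sigma^z_j$$

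be Hermitian. Here $u$ and $u'$ are any $\mathbb Z_2$-even Pauli products within a fixed distance $d$ of $i$ and $j$, away from the chain ends.

**Theorem 3.** For every such pair, $\overline{\ln|\langle\mu\mu'\rangle|}\le\overline{\ln O_{\rm SPT}}+O(1)$. If $\mu$ is $T$-even, then along regular lengths

$$\overline{\ln|\langle\mu\mu'\rangle|}\le\overline{\ln O_{\rm SPT}}-(2-o(1))\,a(r).$$

The leading flux of $H_{\rm CI}$ is therefore $T$-odd on every critical line. For $H_{\rm Is}$ the charges are exchanged, and the leading flux is $T$-even.

*Boundary and entanglement features.*—Let $C_{\rm CI}$ be the modulus of the connected correlation of $\sigma^x_2$ and $\sigma^x_{N-1}$, in a ground state with polarized edge spins. Let $C_{\rm Is}$ be the modulus of the end-to-end spin correlation of an $n$-site Ising chain with fields $g_k$ and bonds $J_{k+1}$.

In a parity-symmetric ground state, the entanglement levels of the block $[i+1,j]$ come in pairs. Their splitting is $2\,{\rm artanh}\,s$, where $s$ is the smallest singular value of the block's Majorana covariance matrix.

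**Theorem 4.** (i) Up to additive constants,

$$-a(2n)\le\overline{\ln C_{\rm Is}}\le-a(\lfloor n/2\rfloor),\qquad-4a(2n)\le\overline{\ln C_{\rm CI}}\le-4a(\lfloor n/2\rfloor).$$

(ii) Along regular lengths, $\overline{\ln(s_{\rm CI}/s_{\rm Is})}\le-(1-o(1))\,a(r)$.

The ratio of the typical boundary dimensions thus keeps its conformal value $4$. Part (ii) shows that the entanglement doubling is sharper than in the trivial chain by at least a factor $r^{-z}$.

| Quantity | Clean chain | Ref. [5] (numerical, mean) | This work |
|---|---|---|---|
| $\Delta_{\rm PM}-\Delta_{\rm SPT}$ | $1$ | positive | $\ge z$ typical, $\ge1/2$ mean |
| Trivial boundary dimension | $1/2$ | $0.59(2)$ | $z/2$ typical |
| Topological boundary dimension | $2$ | $1.6(1)$ | $2z$ typical |

The closest precedent for (i) is the set of scaling relations between $z$ and surface exponents in substitution chains [9]. For random chains, a related link between the gap and the end-to-end correlation is given in Ref. [10].

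*Discussion and concluding remarks.*—We have shown that the time-reversal charge of the leading flux distinguishes the two QP transitions, without any use of conformal symmetry. A weaker form of Theorem 1 survives a class of interactions (End Matter).

Several questions remain open. We have not proved that $z$ or the bulk exponents exist, nor equality in Eq. (4) for bulk strings. Our boundary dimensions are typical values, and we do not compute the mean values measured in Ref. [5]. Fluxes with $\mathbb Z_2$-odd endpoints and general symmetric perturbations are not treated.

## End Matter

*Interacting chains.*—Add to Eq. (1) bounded finite-range terms $-\lambda_{kl}X_kX_l$, with $\lambda_{kl}\ge0$ in the gauge $g_k>0$. A product of two adjacent cluster terms is an example, and it is quartic in the fermions. Then $O_{\rm PM}\le O_{\rm SPT}$, and for $20\ln r\le m\le cr$,

$$|J_iJ_j|\,O_{\rm PM}\le Cm^4r^{-2}(O_{\rm SPT}+e^{-m/10}).$$

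So the ordering of the two strings persists wherever $O_{\rm SPT}$ decays algebraically.

*Proof.* Equation (S2) and Lemmas 1 and 3 below hold unchanged. Define $\Phi(\zeta)=\langle X_ie^{-\zeta H}X_j\rangle$ for ${\rm Re}\,\zeta>0$, and $\Phi(\zeta)=\langle X_je^{\zeta H}X_i\rangle$ for ${\rm Re}\,\zeta<0$. Then $|\Phi|\le1$.

The jump of $\Phi$ at $\zeta=it$ is $\langle[X_i(t),X_j]\rangle$. By the Lieb–Robinson bound [11], it is at most $C|t|e^{-c'r}$ for $|t|\le\rho=c'r$. Cauchy's formula on two half-discs gives

$$\Phi(\tau)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{\Phi(\zeta)\,d\zeta}{\zeta-\tau}+O(re^{-c'r}).$$

On $[0,\rho/2]$, $\Phi$ is therefore within $C2^{-m}$ of a polynomial of degree $m$. Lemma 3 gives the claim. ∎

## Supplemental Material

### I. Preliminaries

Conjugation by Pauli operators makes all $J_k,g_k$ positive. Shift $H$ so that its unique ground state obeys $H|0\rangle=0$. We use the Griffiths inequalities [12]: for products $X_S$ of the $X_k$, one has $\langle X_SX_{S'}\rangle\ge\langle X_S\rangle\langle X_{S'}\rangle\ge0$, and $\langle X_S\rangle$ is nondecreasing in each $g_k$.

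Set $\gamma_{2k-1}=Z_1\cdots Z_{k-1}X_k$ and $\gamma_{2k}=Z_1\cdots Z_{k-1}Y_k$. Up to a constant, $H=\frac i2\sum_xt_x\gamma_x\gamma_{x+1}$, where $t_{2k-1}=J_k$ and $t_{2k}=g_k$.

Let $\mathsf h$ be the tridiagonal matrix with $\mathsf h_{x,x+1}=-\mathsf h_{x+1,x}=it_x$. Its positive eigenpairs are $(E_p,\phi_p)$, with $0<E_1\le E_2\le\dots\le2$. Write $\gamma(\phi)=\sum_x\phi_x\gamma_x$ and $\eta_p^\dagger=\gamma(\phi_p)/\sqrt2$. Then $H=\sum_pE_p\eta^\dagger_p\eta_p$ and $\|\gamma(\phi)\|\le\sqrt2\|\phi\|$.

The determinants $p_{[x,y]}=|\det(\mathsf h_{[x,y]}-i\omega)|$ obey

$$p_{[x,y]}=|\omega|p_{[x+1,y]}+t_x^2p_{[x+2,y]} .$$

Cramer's rule and ${\rm sgn}\,\mathsf h=\pi^{-1}\int(\mathsf h-i\omega)^{-1}d\omega$ give, for odd $y-x>0$,

$$|\langle\gamma_x\gamma_y\rangle|=\frac2\pi\int_0^\infty G_{xy}\,d\omega,\qquad G_{xy}=\frac{p_{[1,x-1]}\,t_x\cdots t_{y-1}\,p_{[y+1,2n]}}{p_{[1,2n]}}.\tag{S1}$$

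For even $y-x>0$ the correlator vanishes.

For $\mathcal A\in\{X_i,Y_i\}$, let $F_{\mathcal A}(\tau)=\langle0|\mathcal Ae^{-\tau H}X_j|0\rangle$. Since $[H,X_k]=-iJ_kY_k$,

$$|F_X''(0)|=J_iJ_jO_{\rm PM},\qquad|F_Y'(0)|=J_jO_{\rm PM}.\tag{S2}$$

The second and third derivatives of $F_{\mathcal A}$ are bounded by norms of nested commutators, hence by a constant.

**Lemma 1.** $O_{\rm PM}\le O_{\rm SPT}$, and $|F_{\mathcal A}(\tau)|\le O_{\rm SPT}$ for $\tau\ge0$.

This is a continuous-time Messager–Miracle-Solé inequality [13]. We prove it by Ginibre's doubling [12].

*Proof.* In the $Z$ basis, $e^{-\tau H}$, $X_k$ and $|0\rangle$ have nonnegative entries, and the entries of $Y_k$ have the same moduli as those of $X_k$. Hence $O_{\rm PM}\le O_{\rm SPT}$ and $|F_Y|\le F_X$.

Now take two copies of the chain. On each site use the basis

$$f_{1,2}=|{++}\rangle\pm|{--}\rangle,\qquad f_{3,4}=|{+-}\rangle\pm|{-+}\rangle,$$

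built from $X$ eigenstates. In it, $X+X'$, $X-X'$ and $Z+Z'$ have nonnegative entries. So do $X_kX_l+X_k'X_l'$ and $e^{-s(H+H')}$.

Let $f=\bigotimes f_1$. The vector $|0\rangle|0\rangle=\lim_{s\to\infty}e^{-s(H+H')}f$ has nonnegative components. Therefore

$$0\le\langle f|e^{-s(H+H')}(X_i-X_i')(X_j-X_j')|0\rangle|0\rangle=2F_X(0)-2F_X(2s).\qquad∎$$

**Lemma 2.** Let $\{x_1+1,\dots,x_2\}$ be the Majorana sites of one of the two parts in Theorem 1. For real $\omega\neq0$, the matrix $1_{>x_2}(\mathsf h-i\omega)^{-1}1_{\le x_1}$ has rank one, and its norm is at most

$$|\omega|^{-1}(1+\omega^2/\varepsilon^2)^{-m/2}.$$

*Proof.* Let $\psi=(\mathsf h-i\omega)^{-1}f$ with $f$ supported on $x\le x_1$. For $x>x_1$, $\psi$ solves a three-term recursion with $\psi_{2n+1}=0$. It is therefore unique up to a factor, which gives rank one.

The moduli $y_x=|\psi_x|$ obey $t_{x-1}y_{x-1}=|\omega|y_x+t_xy_{x+1}$. Hence

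$$I_x:=t_xy_xy_{x+1}=|\omega|\sum_{x'>x}y_{x'}^2 .$$

As $\|\psi\|\le\|f\|/|\omega|$, it suffices to show $I_{x_1}\ge(1+\omega^2/\varepsilon^2)^mI_{x_2}$.

Suppose first that the part has at least $m/\varepsilon$ sites. We have

$$I_{x+1}\le I_x\le\tfrac12(y_x^2+y_{x+1}^2)=\frac{I_{x-1}-I_{x+1}}{2|\omega|}.$$

So $I$ drops by a factor at least $1+2|\omega|$ per dual site. Bernoulli's inequality gives $(1+2|\omega|)^{m/\varepsilon}\ge(1+|\omega|/\varepsilon)^{2m}$, which is enough.

In the other case, let a block $D$ have Majorana sites $x+1,\dots,x'$ and determinant $p(\omega)$. Iterating the recursion and dropping positive terms gives

$$t_xy_x\ge\frac{p(\omega)\,y_{x'}}{t_{x+1}t_{x+2}\cdots t_{x'-1}},\qquad y_{x+1}\ge\frac{t_{x+2}t_{x+4}\cdots t_{x'}}{t_{x+1}t_{x+3}\cdots t_{x'-1}}\,y_{x'+1}.$$

Their product is $I_x\ge I_{x'}\,p(\omega)/p(0)\ge I_{x'}(1+\omega^2/\epsilon(D)^2)$. Multiply over the $m$ blocks. ∎

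**Lemma 3.** Let $|F|\le M$ and $|F''|,|F'''|\le C$ on $[0,\tau_0]$, with $\tau_0\ge2$. Suppose $F$ is within $\delta\le1$ of a polynomial of degree at most $m$. Then, for $k=1,2$,

$$|F^{(k)}(0)|\le(2m^2/\tau_0)^k(M+\delta)+C'\delta^{1/3}.$$

*Proof.* Markov's inequality bounds the $k$th derivative of the polynomial by the first term. Take the $k$th forward difference quotient at $0$ with step $s=\delta^{1/3}$. For $F$ and for the polynomial, these quotients differ by at most $2^k\delta/s^k$. The quotient for $F$ differs from $F^{(k)}(0)$ by at most $Cks$. ∎

### II. Proof of Theorem 1

We may assume that $m\varepsilon$ is below a small constant, since otherwise Lemma 1 already gives Eqs. (2) and (3). We use an energy filter, in the spirit of Ref. [11]. Define

$$\chi(E)=\Big(\frac E{E+\varepsilon}\Big)^m,\qquad\tilde E(E)=E\,(1-\chi^2),\qquad\tilde H=\sum_p\tilde E(E_p)\,\eta^\dagger_p\eta_p .$$

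For ${\rm Re}\,E\ge0$ we have $|\chi|\le1$ and $|\tilde E|\le2\min(|E|,m\varepsilon)$. Also $\tilde H\ge0$. Let $\tilde F_{\mathcal A}$ be $F_{\mathcal A}$ with $\tilde H$ in place of $H$.

For $u$ analytic in the closed right half-plane, write $u_+=u(\mathsf h)1_{\mathsf h>0}$. In the off-diagonal blocks used below, Cauchy's formula gives

$$u_+=\frac1{2\pi}\int u(i\omega)(\mathsf h-i\omega)^{-1}d\omega .\tag{S3}$$

The large arc drops out because resolvent entries at distance $l$ decay as $|E|^{-l-1}$.

**Step 1: high energies do not contribute.** Let $0\le\tau\le1/(m\varepsilon)$. Then

$$e^{-\tau\tilde E}-e^{-\tau E}=\chi v,\qquad v(E)=E\chi\int_0^\tau e^{-sE-(\tau-s)\tilde E}ds .$$

Both $u=\chi$ and $u=v$ satisfy $|u|\le C(1+|E|/\varepsilon)|\chi|$ for ${\rm Re}\,E\ge0$. For $E>0$, both satisfy $0\le u\le E/\varepsilon$.

By Eq. (S3) and Lemma 2, the block of $u_+$ across either part has Hilbert–Schmidt norm at most

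$$C\int_0^\infty(1+y)\Big(\frac y{1+y^2}\Big)^m\frac{dy}y\le C'2^{-m}.\tag{S4}$$

Put $f_\lambda=e^{-\tau E}+\lambda\chi v$, which lies in $[0,1]$ for $E>0$ and $0\le\lambda\le1$. The contraction $\Gamma_\lambda=\prod_pf_\lambda(E_p)^{\eta_p^\dagger\eta_p}$ interpolates between $e^{-\tau H}$ and $e^{-\tau\tilde H}$.

With $b_x[u]^\dagger=\gamma(u_+e_x)/\sqrt2$, its derivative is

$$\partial_\lambda\Gamma_\lambda=\sum_p(\chi v)(E_p)\,\eta_p^\dagger\Gamma_\lambda\eta_p=\sum_xb_x[\chi]^\dagger\,\Gamma_\lambda\,b_x[v].$$

Therefore

$$|F_{\mathcal A}-\tilde F_{\mathcal A}|\le\sum_x\big\|b_x[\chi]\mathcal A|0\rangle\big\|\;\big\|b_x[v]X_j|0\rangle\big\|.\tag{S5}$$

Each $b_x$ annihilates $|0\rangle$. The operator $X_j$ commutes with $\gamma_y$ for $y<2j$, and $\mathcal A$ anticommutes with $\gamma_y$ for $y>2i$. On the remaining sites they commute or anticommute with each $\gamma_y$. Hence

$$\big\|b_x[v]X_j|0\rangle\big\|\le2\|1_{\ge2j}v_+e_x\|,\qquad\big\|b_x[\chi]\mathcal A|0\rangle\big\|\le2\|1_{\le2i}\chi_+e_x\| .$$

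For $\Psi=\mathcal A|0\rangle$ or $X_j|0\rangle$, we also have

$$\sum_x\|b_x[u]\Psi\|^2\le2\varepsilon^{-2}\langle\Psi|H|\Psi\rangle\le C\varepsilon^{-2}.$$

Split the sum in Eq. (S5) at the cut between the two parts. To the left of the cut, Eq. (S4) controls the second factor. To the right, it controls the first. The Cauchy–Schwarz inequality gives

$$|F_{\mathcal A}(\tau)-\tilde F_{\mathcal A}(\tau)|\le C2^{-m}/\varepsilon .$$

**Step 2: the low-energy part is nearly a polynomial.** Write $X_j\tilde HX_j=\tilde H+V$. The operator $V$ is quadratic in the fermions, and $\|V\|$ is at most four times the trace norm of $1_{\ge2j}\tilde E_+1_{<2j}$.

The resolvent block across a single bond has rank one and norm at most $\min(|\omega|^{-1},\omega^{-2})$. By Eq. (S3),

$$\|V\|\le C\int_0^\infty\min(\omega,m\varepsilon)\min(\omega^{-1},\omega^{-2})\,d\omega\le Cm\varepsilon\,(2+\ln(1/\varepsilon))\le C'm^2\varepsilon .$$

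Each factor of $V$ creates at most two quasiparticles. On states with at most $2m$ quasiparticles, $\tilde H\le4m^2\varepsilon$. Thus

$$|\tilde F_{\mathcal A}^{(m)}(\tau)|\le\big\|(\tilde H+V)^m|0\rangle\big\|\le(C_1m^2\varepsilon)^m,$$

where we take $C_1\ge1$. On $[0,\tau_0]$ with $\tau_0=1/(2eC_1m\varepsilon)$, the Taylor remainder of order $m$ is then at most $2^{-m}$.

**Step 3.** By Steps 1 and 2, $F_{\mathcal A}$ is within $\delta=C2^{-m}/\varepsilon$ of a polynomial of degree less than $m$ on $[0,\tau_0]$. The condition $m\ge20\ln(1/\varepsilon)$ gives $\delta^{1/3}\le C\varepsilon^2e^{-m/10}$.

Lemmas 1 and 3 with Eq. (S2) now yield Eq. (2), and Eq. (3) for $J_j$. Reflecting the chain gives Eq. (3) for $J_i$. ∎

### III. Gaps and end-to-end correlations

This section uses only stationarity and $\overline{\ln J_k}=\overline{\ln g_k}>-\infty$.

The energies $E_p$ are the singular values of the bidiagonal matrix $B$ with $B_{kk}=J_k$ and $B_{k,k+1}=-g_k$. Set

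$$\kappa_k=\prod_{l<k}\frac{g_l}{J_l},\qquad\mathsf u_k=\frac1{\kappa_k},\qquad\mathsf v_k=\frac{\kappa_k}{J_k}.$$

Then $(B^{-1})_{kl}=\mathsf u_k\mathsf v_l$ for $k\le l$, and zero otherwise. The inverse for a block is a submatrix of $B^{-1}$, so $\epsilon(D)$ decreases as $D$ grows. Let $\Theta^2=\sum_pE_p^{-2}=\|B^{-1}\|_{\rm HS}^2$, a quantity also used to bound gaps in Ref. [14].

**Lemma 4.** For a chain of length $L$, both $-\overline{\ln\epsilon}$ and $\overline{\ln\Theta}$ lie in $[a(\lfloor L/2\rfloor),a(2L)]$. The same holds for the chain with fields $g_k$ and bonds $J_{k+1}$. Moreover $a(2L)\ge\ln L$.

*Proof.* Let $\hat a(L)=\overline{\ln(\|\mathsf u\|\,\|\mathsf v\|)}$, with both norms taken over $[1,L]$. Since $\overline{\ln\kappa_k}=0$, stationarity shows that $\hat a$ is unchanged if either interval is translated.

We have $1/\epsilon\le\Theta\le\|\mathsf u\|\|\mathsf v\|$, which gives the upper bound $\hat a(L)$. The upper right block of $B^{-1}$ is the rank-one matrix $\mathsf u\mathsf v^T$ on two disjoint intervals, which gives the lower bound $\hat a(\lfloor L/2\rfloor)$. In particular $a(L)\le\hat a(L)\le a(2L)$.

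For the second chain the inverse has entries $\mathsf v_k\mathsf u_{l+1}$, and the same argument applies. Finally, Jensen's inequality gives $\hat a(L)\ge\ln L$. ∎

*Proof of Theorem 4(i).* Take $i=1$ and $j=n$. Since $\prod_kZ_k=1$ in the ground state,

$$O_{\rm SPT}=|\langle\gamma_1\gamma_{2n}\rangle|,\qquad O_{\rm PM}=|\langle\gamma_2\gamma_{2n-1}\rangle| .$$

Let $K(\omega)=\prod_p(1+\omega^2/E_p^2)^{-1}$. Equation (S1) gives

$$O_{\rm SPT}=\frac{2\mathsf v_n}\pi\int_0^\infty K\,d\omega,\qquad J_1J_nR=\frac{\int\omega^2K\,d\omega}{\int K\,d\omega}.$$

Because $e^{-\omega^2\Theta^2}\le K\le(1+\omega^2\Theta^2)^{-1}$,

$$\frac{\mathsf v_n}{\sqrt\pi\,\Theta}\le O_{\rm SPT}\le\frac{\mathsf v_n}\Theta,\qquad J_1J_nR\ge\frac c{\Theta^2}.\tag{S6}$$

If only the two lowest factors of $K$ are kept, its normalized second moment is $E_1E_2$. The other factors decrease with $|\omega|$, so they can only lower it. Thus $J_1J_nR\le E_1E_2$.

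Next, compress $B^{-1}$ to the top singular vectors of its two diagonal half-blocks. The result is a triangular $2\times2$ matrix, whose determinant is at most $1/(E_1E_2)$. So $E_1E_2$ is at most the product of the gaps of the two halves.

With Lemma 4, and up to constants, this gives

$$-2a(2n)\le\overline{\ln R}\le-2a(\lfloor n/2\rfloor).$$

Hence the bound in Theorem 2(i) is attained for this string.

Finally, $\sigma^x_2=\sigma^x_1Z_1$ and $\sigma^x_{N-1}=\sigma_N^xZ_n$. Wick's theorem gives

$$C_{\rm CI}=|\langle Z_1Z_n\rangle-\langle Z_1\rangle\langle Z_n\rangle|=O_{\rm SPT}^2R .$$

The correlation $C_{\rm Is}$ is $O_{\rm SPT}$ for the second chain of Lemma 4. Average the logarithms, using Eq. (S6) and Lemma 4. ∎

### IV. Proofs of Theorems 2 and 4(ii)

**A priori bounds.** Replace $|J|$ by $\max(|J|,r^{-M})$, and likewise $|g|$. Analytic functions have finitely many zeros, each of finite order. So for large $M$ the following hold.

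- No coupling in $[i,j]$ changes, outside an event of probability $r^{-2}$.
- The integrals of the logarithms change by $O(1/r)$.
- The truncated logarithms have total variation $O(\ln r)$.

Koksma's inequality [7] states that $|\sum_{k\le L}f(\theta+k\alpha)-L\int f|\le{\rm Var}(f)\,LD_L$. On the good event it gives $|\ln(\kappa_l/\kappa_k)|\le C\ln^{A+1}r$ throughout $[i,j]$.

By Griffiths' inequality, $O_{\rm SPT}$ is at least its value for the isolated block $[i,j]$. Write $\Lambda=-\ln\epsilon([i,j])\ge0$. On the good event, Eq. (S6) then gives

$$\Lambda\le C\ln^{A+1}r,\qquad\ln(1/O_{\rm SPT})\le C\ln^{A+1}r .\tag{S7}$$

In all cases $\Lambda\le\ln(r+1)+\sum_{k=i}^j\ln(1/J_k)$, so $\overline{\Lambda^2}\le Cr^2$. The bad event therefore contributes $O(1)$ to $\overline\Lambda$. In particular $a(r)=O(\ln^{A+1}r)$.

**Regular lengths.** The function $\varphi(s)=\ln a(e^s)$ is nondecreasing and $O(\ln s)$. Consequently

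$$\int^S\big[\varphi(s+\ln4)-\varphi(s-(A+3)\ln s)\big]\,ds=O(\ln^2S).$$

The integrand is nonnegative, so it tends to zero along a set of $s$ of density one.

**Theorem 2(i).** Take $m=\lceil\ln^{A+2}r\rceil$ and $\ell=\lfloor(r-2)/4m\rfloor$. Place $2m$ disjoint blocks $D_b$ of length $\ell$ in each half of the string. Let $\Lambda_b=-\ln\epsilon(D_b)\le\Lambda$, and define

$$\Xi=\frac1m\sum_{b=1}^{4m}(\Lambda-\Lambda_b),\qquad\overline\Xi=4\,[a(r+1)-a(\ell)].$$

Fewer than $m$ blocks have $\Lambda-\Lambda_b>\Xi$. So each half contains $m$ blocks of gap at most $\varepsilon=e^{\Xi-\Lambda}$.

On the good event, Eq. (S7) gives $m\ge20\ln(1/\varepsilon)$ and $e^{-m/10}\le O_{\rm SPT}$. Equation (2) then yields

$$\ln R\le C+6\ln m+2\Xi-2\Lambda-\ln(J_iJ_j).$$

If $\varepsilon>1/2$, this inequality follows instead from $R\le1$. On the bad event, $R\le1$ gives the same inequality with $2\Lambda$ added on the right, at an average cost $O(1)$. Hence

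$$\overline{\ln R}\le-2a(r+1)+8\,[a(r+1)-a(\ell)]+O(\ln\ln r).$$

Along regular lengths the last two terms are $o(a(r))$. ∎

**Theorem 2(ii).** Keep the same $m$ and take $\varepsilon=2m/(r-2)$. Each half has at least $m/\varepsilon$ sites, for all phases. By Eq. (S7), $\overline{O_{\rm SPT}}\ge e^{-m/10}$. Averaging Eq. (2) gives the first claim.

By equidistribution, for $r$ in a set of density one, $r\alpha$ is at distance at least $1/\ln r$ from every difference of two zeros of $J$. For such $r$, $\max(J_i,J_j)\ge(\ln r)^{-C}$ for all phases. Averaging Eq. (3) gives the second claim. ∎

**Theorem 4(ii).** Apply the Jordan–Wigner transformation to the original spins. Let $\mathsf M$ be the $r\times r$ matrix of correlations between the two Majorana species in the block $[i+1,j]$. As in Ref. [5], $|\det\mathsf M|=|\langle\sigma^z_{i+1}\cdots\sigma^z_j\rangle|$, and $C_{\rm FM}=|\langle\sigma^x_{i+1}\sigma^x_j\rangle|$ is the modulus of a cofactor of $\mathsf M$.

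For $H_{\rm CI}$ this gives $1/s_{\rm CI}=\|\mathsf M^{-1}\|\ge C_{\rm FM}/O_{\rm PM}$. For $H_{\rm Is}$, all singular values are at most one, so $s_{\rm Is}\ge|\det\mathsf M|=O_{\rm SPT}$. Thus

$$s_{\rm CI}/s_{\rm Is}\le R/C_{\rm FM}.$$

The correlation $C_{\rm FM}$ is the same in both chains. Griffiths' inequality for $H_{\rm Is}$ and Theorem 4(i) give $\overline{\ln C_{\rm FM}}\ge-a(2r)-C$. Now apply Theorem 2(i). ∎

### V. Proof of Theorem 3

We use total positivity, which is also known to govern boundary correlations of planar Ising models [15].

**A height inequality.** To a set $W$ of Majorana sites assign the profile and weight

$$h(x)=\sum_{y\in W,\ y\le x}(-1)^{y+1},\qquad w(h)=\Big|\Big\langle\prod_{y\in W}\gamma_y\Big\rangle\Big|\le1 .$$

The weight vanishes unless $h(2n)=h(0)$, which we assume. We allow integer constants to be added to $h$, leaving $w$ unchanged. The full set has profile $e(x)=x\bmod2$, and $w(0)=w(e)=1$. Pointwise maxima $h\vee h'$ and minima $h\wedge h'$ are again profiles. We claim that

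$$w(h)\,w(h')\le w(h\vee h')\,w(h\wedge h').\tag{S8}$$

Choose a gauge in which $\mathsf h$ has positive hoppings, and form the $n\times2n$ matrix with rows $\phi_p$. Its maximal minors $\mathcal D_I$ are the amplitudes of the highest $n$-fermion state of an open hopping chain. By the Perron–Frobenius theorem they can all be taken positive.

Let $I_0$ be the set of odd sites. Wick's theorem gives $w(h)=\mathcal D_{I_0\triangle W}/\mathcal D_{I_0}$.

Skandera's theorem [16] applies to matrices with nonnegative maximal minors. It states that $\mathcal D_I\mathcal D_{I'}\le\mathcal D_L\mathcal D_{L'}$ if the two pairs have the same multiset union and, for every interval $U$,

$$\big||I\cap U|-|I'\cap U|\big|\ge\big||L\cap U|-|L'\cap U|\big| .$$

In our case the left side is the absolute increment of $h-h'$ over $U$. The right side is the absolute increment of $|h-h'|$. The triangle inequality gives Eq. (S8).

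**Standard profiles.** Fix dual sites $i'=i-d-3$ and $j'=j+d+3$, and call $[2i',2j'-2]$ the window. For $s=1,-1,-2$, let $\beta_s$ equal $s+e$ on the window and return to zero as fast as possible outside it. Let $\beta_0$ equal $e$ on $[2i'-2,2j']$ and zero elsewhere.

For the pair $(i',j')$ we then have

$$w(\beta_1)=O_{\rm PM},\qquad w(\beta_{-1})=O_{\rm SPT}.$$

The ratio $R^*=w(\beta_{-2})/w(\beta_0)$ is the ratio $R$ for the chain with Majorana labels shifted by one, which exchanges $J$ and $g$. That chain is a limit of Eq. (1) in which two added end couplings tend to zero. So $R^*\le1$, and by Lemma 4 it also obeys Theorem 2(i).

Let $\beta_s^{l}$ and $\beta_s^{r}$ be the standard profiles for the short pairs $(i',i+d+3)$ and $(j-d-3,j')$. Call the region between their windows the middle.

Suppose that $h\le0$ off the window and $h\ge1+e$ in the middle. Then

$$\big((h\vee0)\wedge(1+e)\big)\vee\beta_1^l\vee\beta_1^r=\beta_1 .$$

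For $s=-1,-2$, suppose instead that $h\ge0$ off the window and $h\le s+e$ in the middle. Then

$$\big((h\wedge0)\vee(s+e)\big)\wedge\beta_s^l\wedge\beta_s^r=\beta_s .$$

In each case, repeated use of Eq. (S8) and $w\le1$ gives

$$w(h)\le\mathcal K\,w(\beta_s),\qquad\mathcal K^{-1}=\min_s\,w(\beta_s^l)\,w(\beta_s^r).\tag{S9}$$

**The constant is local.** Each short profile is a maximum or minimum of $O(d)$ profiles of sets $\{x,x+1\}$ or $\{x,x+2,x+3,x+5\}$. By Eq. (S8), it is enough to bound the weights of these two kinds of set from below.

For $1\le\omega\le2$, deleting one site changes a determinant $p$ by a factor at most $3$. So $G_{xy}\ge3^{-(y-x+1)}t_x\cdots t_{y-1}$, and the first weight is at least $ct_x$.

For the second, put $\xi=G_{x+2,x+5}/G_{x,x+5}$ and $\zeta=G_{x,x+3}/G_{x,x+5}$. By Eq. (S1) and Wick's theorem, the weight equals

$$\frac2{\pi^2}\iint[\xi(\omega)-\xi(\omega')]\,[\zeta(\omega)-\zeta(\omega')]\;G_{x,x+5}(\omega)\,G_{x,x+5}(\omega')\,d\omega\,d\omega' .$$

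The determinant recursion gives

$$t_xt_{x+1}\,\xi=\omega^2+t_x^2+t_{x-1}^2\,\omega\,p_{[1,x-2]}/p_{[1,x-1]} .$$

The last term is a positive combination of functions $\omega^2/(\omega^2+E^2)$. Hence $\xi-\omega^2$ is nondecreasing, and by reflection so is $\zeta-\omega^2$.

The integrand is therefore nonnegative. Restricting it to $[1,2]^2$ bounds the weight below by $c(t_x\cdots t_{x+4})^2$. It follows that $\overline{\ln\mathcal K}=O(1)$, uniformly in $N$ and $r$.

**Conclusion.** The dressings $u$ and $u'$ are products of nearby $Z_k$ and $\sigma^z_k=\pm Y_{k-1}Y_k$. So $\mu$ is a product of an odd number of Majorana operators. The profile $h$ of $\mu\mu'$ vanishes off the window and equals $k+e$ in the middle, for some odd $k$. There are three cases.

- If $k\ge1$, Eq. (S9) gives $w(h)\le\mathcal K R\,O_{\rm SPT}$.
- If $k=-1$, Eq. (S9) gives $w(h)\le\mathcal K\,O_{\rm SPT}$.
- If $k\le-3$, apply Eq. (S8) with $h'=\beta_0-2$. Equation (S9) applies to $h\vee h'$ with $s=-2$, and to $(h\wedge h')+2$ with $s=-1$. Thus $w(h)\le\mathcal K^2R^*O_{\rm SPT}$.

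These strings refer to the pair $(i',j')$. Griffiths' inequality

$$\langle X_iX_j\rangle\ge\langle X_{i'}X_{j'}\rangle\langle X_{i'}X_i\rangle\langle X_jX_{j'}\rangle$$

converts $O_{\rm SPT}$ back to the pair $(i,j)$, at the cost of another local factor.

If $k=-1$, then $\mu$ is $\pm i^p$ times a product of $p+1$ odd and $p$ even Majorana operators. Time reversal sends $i\to-i$ and $\gamma_{2l-1}\to-\gamma_{2l-1}$, and it fixes $\gamma_{2l}$. So $\mu$ is $T$-odd.

A $T$-even flux therefore falls in the first or third case, and Theorem 2(i) completes the proof. ∎

## References

[1] R. Verresen, R. Thorngren, N. G. Jones and F. Pollmann, Phys. Rev. X **11**, 041059 (2021).

[2] B. M. McCoy, Phys. Rev. **173**, 531 (1968); N. G. Jones and R. Verresen, J. Stat. Phys. **175**, 1164 (2019).

[3] C. M. Duque, H.-Y. Hu, Y.-Z. You, V. Khemani, R. Verresen and R. Vasseur, Phys. Rev. B **103**, L100207 (2021).

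[4] P. J. D. Crowley, A. Chandran and C. R. Laumann, Phys. Rev. Lett. **120**, 175702 (2018); P. J. D. Crowley, C. R. Laumann and A. Chandran, J. Stat. Mech. (2022) 083102.

[5] S. Yang, H.-Q. Lin and X.-J. Yu, arXiv:2602.01223.

[6] J. Lajzerowicz and P. Pfeuty, Phys. Rev. B **11**, 4560 (1975).

[7] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Ch. 2.

[8] L. Yeo and P. J. D. Crowley, arXiv:2206.02810.

[9] B. Berche *et al.*, arXiv:cond-mat/9501059; F. Iglói, L. Turban, D. Karevski and F. Szalma, Phys. Rev. B **56**, 11031 (1997).

[10] D. S. Fisher and A. P. Young, Phys. Rev. B **58**, 9131 (1998).

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); T. Miyao, arXiv:1507.05355.

[13] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

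[14] R. Juhász, arXiv:2206.11575.

[15] M. Lis, arXiv:1606.06068; P. Galashin and P. Pylyavskyy, arXiv:1807.03282.

[16] M. Skandera, J. Algebraic Combin. **20**, 195 (2004). We use the form given in M. Farber and A. Postnikov, arXiv:1502.01434, Sec. 6.
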